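\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\JJ}{\mathcal J}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Ss}{\mathcal S}
\newcommand{\PP}{\mathcal P}
\newcommand{\dd}{\mathsf d}
\newcommand{\Us}{U^\sharp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Generic bifurcations in symmetric reaction--diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
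We prove a jet transversality theorem for reaction--diffusion systems with a finite symmetry group. For a generic $k$-parameter family of symmetric reaction terms, the reduced equation at every steady state avoids any prescribed degeneracy of codimension greater than $k$ in the space of all equivariant jets. The generic bifurcation theory of equivariant ordinary differential equations therefore applies to these systems to all orders, although only the pointwise nonlinearity is varied. In particular, steady state bifurcations in generic one-parameter families have an absolutely irreducible kernel and finitely many branches, and every equivariant nonlinearity on such a kernel occurs up to any finite order. For systems with advection that are symmetric under a compact group and a monoid, we show that generic kernels are absolutely indecomposable. This carries a theorem of Schwenker from finite dimensions to partial differential equations.
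\end{abstract}

\section*{Introduction}

Equivariant bifurcation theory describes what a symmetric system typically does when a steady state loses stability. In a generic one-parameter family with a compact symmetry group, the kernel at a steady state bifurcation is absolutely irreducible \cite{GSS}. Schwenker \cite{Sch} proved the analogue for monoids, which Rink and Sanders \cite{RS} had conjectured in their work on networks. Nijholt and Rink \cite{NR} treated any number of parameters. On the nonlinear side, Field \cite{F89,F07} showed that generic branching is determined by a finite jet.

In these results one may perturb within \emph{all} equivariant vector fields on a finite-dimensional space. Many applications, however, concern partial differential equations. There an arbitrary equivariant perturbation of the reduced equation is a nonlocal term, which the model does not allow. Restrictions of this kind can change the answer. Boundary conditions can create hidden symmetries \cite{CGGKS}, and a scalar reaction--diffusion equation always has a gradient structure. That the finite-dimensional theory applies to a given class of equations is therefore an additional hypothesis. In this article we prove it for reaction--diffusion systems with any finite symmetry group.

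Let $M$ be a compact connected smooth Riemannian manifold of dimension $n\ge2$, for instance a smooth bounded domain. If $M$ has a boundary, we impose homogeneous Dirichlet or Neumann conditions. Let $G$ be a finite group of isometries of $M$ and $\dd$ a positive diagonal $m\times m$ matrix. We consider
\[
\partial_t u=F(u,\lambda)=\dd\Delta u+f(x,u,\nabla u,\lambda),\qquad u\colon M\to\RR^m,\quad \lambda\in\RR^k .
\]
The nonlinearity ranges over the space $\FF$ of all smooth $G$-invariant maps in one of three classes:
\begin{itemize}
\item[(R)] reaction terms $f(x,u,\lambda)$, with $m\ge2$;
\item[(A)] reaction and advection terms $f(x,u,\nabla u,\lambda)$, with $m\ge1$;
\item[(S)] scalar reaction terms $f(x,u,\lambda)$, with $m=1$.
\end{itemize}
We give $\FF$ the topology of $C^\infty$ convergence on compact sets. A property is \emph{generic} if it holds on a residual set.

A steady state has an isotropy group $H\le G$ and a \emph{critical subspace} $N$. The latter is the generalized kernel if we use Lyapunov--Schmidt reduction, and the center subspace if we use center manifold reduction. Either convention may be chosen. The $s$-jet of the reduced equation lies in the space $\JJ^s_H(N)$ of $H$-equivariant polynomial maps $N\times\RR^k\to N$ of degree at most $s$ that vanish at the origin. In class (S) we use Lyapunov--Schmidt reduction, and $\JJ^s_H(N)$ denotes the subspace of maps that are gradients on $N$.

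\begin{maintheorem}
Let $N$ be a finite-dimensional real representation of a subgroup $H\le G$, and let $s\ge1$. Let $Z\subset\JJ^s_H(N)$ be a semialgebraic set of codimension greater than $k$ that is invariant under equivariant linear changes of coordinates in $N$ (orthogonal ones in class {\rm(S)}). Then for generic $f\in\FF$ no steady state has isotropy $H$, critical subspace isomorphic to $N$, and reduced $s$-jet in $Z$.
\end{maintheorem}

\noindent
Countably many sets $Z$ can be avoided at once. So every nondegeneracy condition on a finite jet that a codimension count makes generic for equivariant ordinary differential equations is generic for reaction--diffusion systems. This holds for any number of parameters, for Hopf bifurcations and mode interactions, and at secondary as well as primary bifurcation points. Corollaries \ref{cor:one} and \ref{cor:real} spell out the one-parameter steady state case and a converse. Theorem \ref{thm:monoid} extends the result of \cite{Sch} to systems with advection, such as networks of diffusive media. It allows compact groups and monoids, but concerns only the linear part.

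The closest earlier results deal with linear self-adjoint problems or with equations without symmetry. Arnold \cite{Ar} conjectured that multiple eigenvalues of elliptic operators have the codimensions predicted by matrix theory. Zelditch \cite{Z} proved generic irreducibility of Laplace eigenspaces for finite covers under a dimension restriction. Morozov and Shelukhin \cite{MS} recently proved it for arbitrary finite groups. Without symmetry, Greilhuber and Kepplinger \cite{GK} showed that Arnold's transversality fails only on a set of metrics of infinite codimension, and we follow their strategy of discarding such a set. Linear independence of products of eigenfunctions of generic Laplacians is studied in \cite{PS,FHL}. For parabolic equations without symmetry, generic hyperbolicity of steady states is classical \cite{BP}. Pol\'a\v cik \cite{P} realized arbitrary jets on center manifolds for specially chosen operators, through an algebraic independence condition on eigenfunctions.

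We need a condition of this last kind for non-self-adjoint systems with forced multiplicities, and we need it at \emph{every} point of a generic family. We obtain it by testing polynomial relations between eigenfunctions and adjoint eigenfunctions against rapidly oscillating perturbations, a device due to Henry \cite{H}. The main difficulty is that the contributions of the two kinds of eigenfunctions can cancel. We separate them by commutators of matrix potentials or, for scalar equations, by advection terms.

Section \ref{sec:pre} collects the facts on spectral subspaces and reduced equations that we use. Subsection \ref{sub:rel} treats relations between eigenfunctions, and Subsection \ref{sub:gen} completes the proofs. Section \ref{sec:ex} contains an example. Two technical proofs are postponed to the appendix.

\section{Spectral subspaces and reduced equations}\label{sec:pre}

We set up the linear theory in the generality needed for Theorem \ref{thm:monoid}. Let $\Gamma$ be a compact Lie group of isometries of $M$ such that
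\begin{equation}\label{eq:free}
\text{some point has trivial isotropy, and}\quad q=\dim M-\dim\Gamma\ge2 .
\end{equation}
Every finite group of isometries satisfies this. Let a monoid $\Sigma$ act linearly on $V=\RR^m$, and put $\Aa=\End_\Sigma(V)$. Let $\dd\in\Aa$ satisfy $\langle\dd\xi,\xi\rangle>0$ for $\xi\neq0$. We consider operators
\[
L=\dd\Delta+B\cdot\nabla+C
\]
whose coefficients are smooth, $\Gamma$-invariant and $\Aa$-valued. In the Main Theorem, $L$ is the linearization at a steady state, $\Gamma=H$, and $\Sigma$ is trivial. An \emph{admissible perturbation} $W$ is a differential operator with coefficients of the same kind. It has order zero in classes (R) and (S), and order at most one when advection is allowed.

The operator $L$ is sectorial with compact resolvent on $L^2$. Its eigenvalues in any right half-plane are bounded, locally uniformly in $L$. A \emph{spectral subspace} $N$ is the real sum of the generalized eigenspaces of a finite set of eigenvalues that is closed under conjugation. It is a representation of $\Gamma\times\Sigma$. Let $P$ be its Riesz projection, and let $N',P'$ be the continuations for $L'$ near $L$. Define the equivariant maps
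\[
\iota=(P|_{N'})^{-1},\qquad \pi=PP',\qquad D=\pi L'\iota\in\End_{\Gamma\times\Sigma}(N).
\]
They satisfy
\begin{equation}\label{eq:eig}
\pi\iota=\mathrm{id},\qquad L'\iota=\iota D,\qquad \pi L'=D\pi .
\end{equation}
We write
\[
(\iota z)(x)=U(x)z,\qquad \pi v=\int_M\Us(x)\,\dd^{-1}v(x)\,dx .
\]
Here $U(x)\colon N\to V$ and $\Us(x)\colon V\to N$ are $\Sigma$-equivariant, and
\[
U(\gamma x)=U(x)\gamma^{-1},\qquad \Us(\gamma x)=\gamma\,\Us(x)\qquad(\gamma\in\Gamma).
\]
The columns of $U$ are generalized eigenfunctions, and the rows of $\Us\dd^{-1}$ are adjoint ones. Differentiating at $L$ in the direction $W$ gives $\pi\,\delta\iota=0$, $\delta\pi\,\iota=0$ and
\begin{equation}\label{eq:var}
\delta D=\pi W\iota,\qquad L\,\delta\iota-\delta\iota\,D=-W\iota+\iota\,\delta D,\qquad \delta\pi\,L-D\,\delta\pi=-\pi W+\delta D\,\pi .
\end{equation}

We use Aronszajn's theorem \cite{Aro}: a smooth vector-valued function $y$ with $|\Delta y|\le c(|y|+|\nabla y|)$ vanishes identically if it vanishes to infinite order at an interior point.

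\begin{lemma}\label{lem:uc}
Let $\mathcal K$ be a linear space of functionals on $\Hom(N,V)$ such that $\kappa(C\,\cdot)\in\mathcal K$ for all $\kappa\in\mathcal K$ and $C\in\Aa$. If all functions $\kappa(U)$, $\kappa\in\mathcal K$, vanish to infinite order at one interior point, then they vanish on $M$. The same holds for $\Us$, with $\Aa$ acting from the right.
\end{lemma}
\begin{proof}
The functions $\kappa(UD^i)=\kappa(L^iU)$ vanish to infinite order at the same point, and they span a finite-dimensional space. By \eqref{eq:eig} and $\dd^{-1}\in\Aa$, a basis of this space satisfies Aronszajn's inequality. For $\Us$ use the adjoint equation.
\end{proof}

Next, let $(u,\lambda)$ be a steady state with critical subspace $N$. The \emph{reduced equation} is given by the unique formal power series $h(z,\mu)\in\ker P$ and $r(z,\mu)\in N$, without constant terms, such that
\begin{equation}\label{eq:red}
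F(u+z+h,\lambda+\mu)-F(u,\lambda)=r+\theta\,(\partial_zh)\,r .
\end{equation}
Here $\theta=0$ for Lyapunov--Schmidt reduction and $\theta=1$ for center manifold reduction. We have $\partial_zr(0)=D$, and the linear part of $h$ has the form $h_1\mu$ with $H$-invariant values. The recursion for the $s$-jet of $r$ remains solvable at nearby triples $(f',u',\lambda')$ with $H$-invariant $u'$, if we use the continued subspace $N'$. We transport the result to $N$ by $\iota$. In class (S) we use instead the isometry $\iota(\iota^*\iota)^{-1/2}$, which has the same derivative at $L$. This defines a map $j^sr$ with values in $\JJ_H^s(N)$.

When we call a function of $(f,u,\lambda)$ \emph{of class} $C^1$, we measure $u$ in a sufficiently high Sobolev norm and $f$ in a sufficiently high $C^l$ norm on a compact set. In this sense $F$, $D$ and $j^sr$ are $C^1$. So are $U$ and $\Us$, together with any finite number of derivatives, on compact subsets of the interior. This follows from the algebra property of Sobolev spaces, the contour integral for $P'$, and elliptic estimates.

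Our perturbations will be supported near a free orbit.

\begin{defi}
A \emph{tube} is a $\Gamma$-invariant open set $T$ whose closure lies in the interior of $M$ and is equivariantly identified with $\Gamma\times\overline{B^q}$. Its \emph{frame} consists of a basis of left-invariant vector fields on $\Gamma$ and the coordinate fields of the ball $B^q$. A \emph{direction} $w$ is a constant linear combination of the frame. A \emph{phase} $\varphi$ is a nonzero linear function on $B^q$.
\end{defi}

\noindent
Tubes exist by \eqref{eq:free}. Since $q\ge2$, for every direction $w$ there is a phase with $w\varphi=0$.

We work in two settings.
\begin{itemize}
\item[(I)] The group $G$ is finite, $f\in\FF$, and we consider all steady states. For each $H\le G$ we fix countably many tubes $T=HB$, where the balls $B$ form a basis of the topology of the set of interior points with trivial $G$-isotropy. We call $T$ \emph{separating} for a steady state $u$ with isotropy $H$ if $u(\gamma x)\ne u(x)$ for all $x\in\overline T$ and $\gamma\in G\setminus H$.
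\item[(II)] We have $\Gamma=G$, and $f$ lies in the space $\FF_0$ of $G\times\Sigma$-equivariant nonlinearities of the given class with $f(x,0,0,\lambda)=0$. We consider only the steady state $u=0$. We fix one tube and call it separating.
\end{itemize}

\begin{lemma}\label{lem:loc}
In setting {\rm(I)} every steady state $u$ has a separating tube. If $T$ is separating, then every $H$-invariant nonlinearity $\delta f_0$ of the given class that is supported over $T$ agrees near the graph of $u$ with some $\delta f\in\FF$.
\end{lemma}
\begin{proof}
For $\gamma\notin H$ the difference $u\circ\gamma-u$ is nonzero and satisfies Aronszajn's inequality. Its zero set is therefore nowhere dense, which gives the first claim. Choose $\varepsilon>0$ with $|u(\gamma x)-u(x)|>2\varepsilon$ for $x\in\overline T$ and $\gamma\notin H$. Denote the state variable by $\xi$, and cut off $\delta f_0$ to the region $|\xi-u(x)|<\varepsilon$. Then sum its translates over $G/H$. The translates by $\gamma\notin H$ vanish near the graph of $u$.
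\end{proof}

In particular, in both settings each admissible $W$ supported in a separating tube is induced by a variation $\delta f$ that keeps $(u,\lambda)$ a steady state. One takes the linear expression $W$ in the variables $\xi-u(x)$ and their gradients.

All genericity statements will come from the following form of Sard's theorem, which is proved in the appendix.

\begin{lemma}\label{lem:sard}
In either setting, let $\Ss$ be a set of steady states $(f,u,\lambda)$ with a fixed isotropy group. Suppose that near each point of $\Ss$ there are a $C^1$ map $\Psi$ into a finite-dimensional vector space and a semialgebraic set $Z$ of codimension greater than $k$ such that:
\begin{enumerate}
\item[(i)] $\Psi$ maps the nearby points of $\Ss$ into $Z$;
\item[(ii)] the derivative of $\Psi$ at the point is onto, already along the variations $\delta f$ that keep $(u,\lambda)$ a steady state.
\end{enumerate}
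Then the nonlinearities $f$ that occur in $\Ss$ form a meagre set.
\end{lemma}

\section{Generic bifurcations in symmetric systems}\label{sec:gb}

By Lemma \ref{lem:sard} we have to show that pointwise perturbations move the reduced jet in every equivariant direction. We shall see that the only obstruction is a polynomial identity between $U$ and $\Us$.

\subsection{Relations between eigenfunctions}\label{sub:rel}

\begin{defi}
Fix $L$, a tube $T$, and a spectral subspace $N$ with a basis. Consider real polynomials $R$ in the entries of $U$, $\Us$ and their iterated derivatives along the frame. We call $R$ a \emph{relation} if the resulting function vanishes on $T$. Let $\delta R(W)\in C(\overline T)$ be the derivative of this function when $L$ varies in the direction $W$. The relation is \emph{persistent} if $W\mapsto\delta R(W)$ has finite rank on the admissible perturbations supported in $T$. We call $L$ \emph{exceptional on $T$} if some spectral subspace has a relation that is not persistent.
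\end{defi}

\noindent
Some relations may be forced by the eigenvalue equation, so we do not try to exclude all of them.

\begin{prop}\label{prop:exc}
In either setting, for generic $f$ no linearization at a steady state is exceptional on a separating tube.
\end{prop}
\begin{proof}
Every spectral subspace is cut out by finitely many disjoint discs with rational centers and radii, whose boundaries miss the spectrum. We fix the isotropy group, the tube, the discs and $\dim N$. We also fix $s$ and let $\PP$ be the space of polynomials of degree at most $s$ in the derivatives of order at most $s$. Finally we fix the dimension of the space of relations in $\PP$, which does not depend on the basis of $N$. These are countably many choices. Let $\Ss$ be the set of steady states with these data for which some relation in $\PP$ is not persistent.

Take a point of $\Ss$, with linearization $L$ and non-persistent relation $R\in\PP$. For $L'$ near $L$ let $\ev_{L'}\colon\PP\to C(\overline T)$ be the evaluation map. Choose a complement $\PP_1$ of $\ker\ev_L$. Choose points $x_1,\dots,x_p\in T$ such that the values of $\ev_L$ at these points give an isomorphism $\PP_1\to\RR^p$.

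For $L'$ near $L$ there is then a unique $R(L')\in R+\PP_1$ such that $\ev_{L'}R(L')$ vanishes at all $x_i$. It is a $C^1$ function of $L'$. The polynomials whose evaluation at $L'$ vanishes at all $x_i$ form a space of dimension $\dim\ker\ev_L$, and this space contains $\ker\ev_{L'}$. At nearby points of $\Ss$ the two spaces have equal dimension. There $R(L')$ is a relation.

The derivative of $\ev_{L'}R(L')$ at $L$ differs from $\delta R$ by a map into $\ev_L\PP_1$, so it has infinite rank. Hence we can choose $k+1$ points of $T$ at which the values of $\ev_{L'}R(L')$ have linearly independent derivatives along admissible perturbations supported in $T$. Let $\Psi\in\RR^{k+1}$ consist of these values, and apply Lemma \ref{lem:sard} with $Z=\{0\}$.
\end{proof}

We test persistence with oscillating perturbations, extending all variations complex linearly. The next lemma is proved in the appendix.

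\begin{lemma}\label{lem:wkb}
Let $\varphi$ be a phase and let $\chi\in C_c^\infty(T)$ be invariant. Let $W=\chi C$ with $C\in\Aa$, or $W=\chi w$ with a direction $w$ such that $w\varphi=0$. Put $W_\tau=\tau^2e^{i\tau\varphi}|\nabla\varphi|^2\,\dd\,W$. There are differential operators $E_j$ and $E_j^\sharp$, acting on the columns of $U$ and the rows of $\Us$, such that as $\tau\to\infty$
\[
\delta U(W_\tau)\sim e^{i\tau\varphi}\sum_{j\ge0}\tau^{-j}E_jU,\qquad
\delta\Us(W_\tau)\sim e^{i\tau\varphi}\sum_{j\ge0}\tau^{-j}E_j^\sharp\Us
\]
in $C^\infty(\overline T)$. In the interior of $\{\chi=1\}$ the following hold.
\begin{enumerate}
\item[(i)] If $W=\chi C$, then $E_0U=CU$ and $E_0^\sharp\Us=\Us C$. If moreover $C$ commutes with $\dd$, then
\[
E_jU=(2i\nu)^j\,CU,\qquad E^\sharp_j\Us=(2i\nu)^j\,\Us C
\]
up to operators of order less than $j$. Here $\nu$ is the vector field $\nabla\varphi/|\nabla\varphi|^2$.
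\item[(ii)] If $W=\chi w$, then $E_0U=wU$ and $E_0^\sharp\Us=-w\Us-c\,\Us$ for a smooth function $c$.
\end{enumerate}
\end{lemma}

A \emph{$w$-relation} is a relation that involves only $w^jU$ and $w^j\Us$, $j\ge0$. Let $R$ be a relation of order zero, or a $w$-relation with $w\varphi=0$. Then Lemma \ref{lem:wkb} gives an expansion
\[
\delta R(W_\tau)\sim e^{i\tau\varphi}\sum_{j\ge0}\tau^{-j}\rho_j .
\]
\emph{If $R$ is persistent, then all $\rho_j$ vanish.} Indeed, suppose $\rho_j$ is the first nonzero coefficient. Then $\tau^j\delta R(W_\tau)=e^{i\tau\varphi}\rho_j+o(1)$ tends to zero weakly in $L^2(T)$ but not in norm. This is impossible in a finite-dimensional space. Since $\chi$ may equal $1$ near any given point of $T$, the resulting identities hold on all of $T$.

For $C\in\Aa$ define derivations $X_C$ and $X_C^\sharp$ of the polynomials in $w^jU$, $w^j\Us$ by
\[
X_C(w^jU)=C\,w^jU,\quad X_C(w^j\Us)=0,\qquad X_C^\sharp(w^jU)=0,\quad X^\sharp_C(w^j\Us)=(w^j\Us)\,C .
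\]

\begin{lemma}\label{lem:sep}
Suppose that $L$ is not exceptional on $T$, and let $w$ be a direction.
\begin{enumerate}
\item[(i)] If $\Aa=\End(V)$ and $\tr C=0$, then each of $X_C$ and $X^\sharp_C$ maps $w$-relations to $w$-relations.
\item[(ii)] Suppose advection is allowed. If $R(U,\Us)$ is a relation of order zero that is linear in $\Us$, then $R(U,w^j\Us)$ is a relation for every $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a phase with $w\varphi=0$.

(i) For $W=\chi C$ the coefficient $\rho_0$ is $(X_C+X_C^\sharp)R$. So $X_C+X_C^\sharp$ preserves $w$-relations for every matrix $C$. Since
\[
[X_C+X^\sharp_C,\;X_{C'}+X^\sharp_{C'}]=-X_{[C,C']}+X^\sharp_{[C,C']},
\]
both $X_{[C,C']}$ and $X^\sharp_{[C,C']}$ preserve them. Commutators span the traceless matrices.

(ii) Put $R_j=R(U,w^j\Us)$, and assume that $R_0,\dots,R_j$ are relations. For the relation $R_j$ and $W=\chi w$, Lemma \ref{lem:wkb}(ii) gives
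\[
0=\rho_0=(wR_j-R_{j+1})-R_{j+1}-\sum_{i=0}^j\binom ji(w^{j-i}c)\,R_i=-2R_{j+1}. \qedhere
\]
\end{proof}

The following proposition is the central step.

\begin{prop}\label{prop:ind}
Let $\Gamma$ be finite, $\Sigma$ trivial and $\dd$ diagonal. Suppose that $L$ is not exceptional on $T$. In classes {\rm(R)} and {\rm(A)} there is no nonzero relation of order zero that is linear in $\Us$. In class {\rm(S)} there is no nonzero relation of order zero in $U$ alone.
\end{prop}
\begin{proof}
Let $I$ be the space of the relations in question. For a direction $w$, an integer $j\ge0$ and a matrix $C$, put
\[
Y_CR=\partial_UR\cdot(C\,w^jU),\qquad Y^\sharp_CR=\partial_{\Us}R\cdot\big((w^j\Us)\,C\big).
\]
We prove by induction on $j$ that
\begin{equation}\label{eq:claim}
Y_CR=Y_C^\sharp R=0\ \text{ on }T\qquad\text{for all }R\in I,\ C\in\End(V)\text{ and }w .
\end{equation}

As $\Gamma$ is finite, directions are constant coordinate fields. By polarization, the induction hypothesis gives $\partial_UR\cdot EU=0$ and $\partial_{\Us}R\cdot E^\sharp\Us=0$ for all matrix differential operators $E,E^\sharp$ of order less than $j$. For diagonal $C$, therefore, only the principal parts in Lemma \ref{lem:wkb}(i) contribute to $\rho_j$. At any given point, $\nu$ runs through all nonzero tangent vectors as $\varphi$ varies. We obtain
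\begin{equation}\label{eq:sum}
Y_CR+Y_C^\sharp R=0\ \text{ on }T\qquad\text{for all }R\in I,\ \text{all diagonal }C\text{ and all }w .
\end{equation}
It remains to separate the two terms. In class (S) the second is absent. In class (A) with $m=1$ it vanishes by Lemma \ref{lem:sep}(ii). In both cases \eqref{eq:claim} follows.

Now let $m\ge2$. For $R\in I$ we have $X_C^\sharp R=R(U,\Us C)$. Traceless matrices generate $\End(V)$ as an associative algebra, so Lemma \ref{lem:sep}(i) gives
\begin{equation}\label{eq:mod}
R(U,\Us C)\in I\qquad\text{for all }R\in I,\ C\in\End(V).
\end{equation}
Hence $I$ is the sum of the spaces $I_b$ of those relations that involve only the $b$-th column of $\Us$. Fix $b$ and $w$, and set
\[
\mathfrak a=\{C\in\End(V)\mid Y_CR=0\text{ on }T\text{ for all }R\in I_b\}.
\]
Let $\Pi_a$ be the projection onto a coordinate $a\ne b$. For $R\in I_b$ the polynomial $Y^\sharp_{\Pi_a}R$ is zero, so $\Pi_a\in\mathfrak a$ by \eqref{eq:sum}. For traceless $C'$ the derivation $X_{C'}$ preserves both $I_b$ and the $w$-relations, and
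\[
X_{C'}Y_CR-Y_CX_{C'}R=Y_{[C,C']}R .
\]
Thus $\mathfrak a$ is stable under commutators with $\mathfrak{sl}(V)$. As $\Pi_a$ is not scalar and $\mathfrak{sl}(V)$ is simple, $\mathfrak a$ contains $\mathfrak{sl}(V)$. As $\tr\Pi_a\neq0$, it is all of $\End(V)$.

So $Y_CR=0$ on $T$ for all $C$ and all $R\in I$. Now \eqref{eq:sum} with $C=\mathrm{id}$ gives $R(U,w^j\Us)=0$ for all $R\in I$. Applying this to the relations \eqref{eq:mod} gives $Y_C^\sharp R=0$. This proves \eqref{eq:claim}.

Fix $x\in T$ and $R\in I$. Write the partial derivative $\partial_UR$ at $x$ as $\tr(\alpha\,\cdot)$ with $\alpha\in\Hom(V,N)$. By \eqref{eq:claim} the functions $y\mapsto\tr(\alpha CU(y))$ vanish to infinite order at $x$. By Lemma \ref{lem:uc} they vanish on $M$, so $U(y)\alpha=0$ for all $y$. Since $\iota$ is injective, $\alpha=0$. In the same way $\partial_{\Us}R$ vanishes at $x$, because $\pi$ is onto.

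Hence all first partial derivatives of $R$ are relations, and those with respect to $U$ lie in $I$. A nonzero $R\in I$ of least degree is therefore independent of $U$. In class (S) it is then a nonzero constant. Otherwise it is a nonzero linear form in $\Us$, and one of its partial derivatives is a nonzero constant. A nonzero constant is not a relation, so $I=0$.
\end{proof}

\subsection{Reduced equations in generic families}\label{sub:gen}

\begin{prop}\label{prop:onto}
Let $(u,\lambda)$ be a steady state of $f\in\FF$ with isotropy $H$ and critical subspace $N$. Suppose that its linearization is not exceptional on some separating tube $T$.
\begin{enumerate}
\item[(i)] The map $W\mapsto\pi W\iota$ is onto $\End_H(N)$, or onto its symmetric elements in class {\rm(S)}.
\item[(ii)] The derivative of $j^sr$ along the variations $\delta f$ that keep $(u,\lambda)$ a steady state is onto $\JJ^s_H(N)$.
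\item[(iii)] Every jet in $\JJ_H^s(N)$ with the same $\partial_zr(0)$ is the reduced jet at $(u,\lambda)$ of some $f'\in\FF$ with the same linearization.
\end{enumerate}
\end{prop}
\begin{proof}
Let $j\ge0$. Consider the $H$-invariant maps $p(x,\xi)\in V$ that are supported over $T$ and are homogeneous polynomials of degree $j$ in $\xi\in V$. We claim that
\begin{equation}\label{eq:block}
z\mapsto P\,p(\cdot,z)=\int_M\Us(x)\,\dd^{-1}p\big(x,U(x)z\big)\,dx
\end{equation}
runs through all equivariant homogeneous polynomial maps $N\to N$ of degree $j$, or through all such gradients in class (S).

Consider first classes (R) and (A). If the claim fails, a nonzero functional $\ell$ on the equivariant maps annihilates all maps \eqref{eq:block}. Extend $\ell$ to all homogeneous maps of degree $j$ by first averaging over $H$. For a homogeneous polynomial map $p_0\colon V\to V$ of degree $j$, put
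\[
R(U,\Us)=\ell\big(z\mapsto\Us p_0(Uz)\big).
\]
This polynomial is linear in $\Us$ and defines an $H$-invariant function on $M$. Taking $p=\chi\,\dd\,p_0$ with arbitrary invariant $\chi\in C^\infty_c(T)$ shows that $R$ is a relation. By Proposition \ref{prop:ind} it is the zero polynomial.

As $p_0$ varies and $U,\Us$ range over all matrices, the maps $z\mapsto\Us p_0(Uz)$ include all maps $z\mapsto\alpha(z)^jz_0$ with $\alpha\in N^*$ and $z_0\in N$. These span the homogeneous maps of degree $j$. So $\ell=0$, a contradiction.

In class (S), with $p=\chi\xi^j$, the map \eqref{eq:block} is the gradient of $\frac1{j+1}\int\chi\,(Uz)^{j+1}$. The same argument applies to a functional $\ell$ on these potentials and to $R(U)=\ell(z\mapsto(Uz)^{j+1})$. This proves the claim, and its case $j=1$ is (i).

We now use Lemma \ref{lem:loc} to vary $f$ in three ways, each of which keeps $(u,\lambda)$ a steady state.
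\begin{enumerate}
\item[(a)] The variation $p(x,\xi-u(x))$ with $j=1$ moves $\partial_zr(0)$ in any direction.
\item[(b)] The variation $\mu_i\,p(x)$ with $j=0$ leaves $L$ unchanged. It adds $Pp$ to the coefficient of $\mu_i$ in $r$.
\item[(c)] Let $\beta$ be a multi-index with $j+|\beta|=l\ge2$. The variation
\[
\mu^\beta\,p\big(x,\;\xi-u(x)-h_1(x)\mu\big)
\]
leaves the terms of degree less than $l$ in $h$ and $r$ unchanged. Applying $P$ to \eqref{eq:red} shows that it adds exactly $\mu^\beta Pp(\cdot,z)$ to the part of $r$ of degree $l$.
\end{enumerate}
The derivative of $j^sr$ is thus triangular with surjective diagonal blocks, which gives (ii). For (iii), apply (b) and then (c) successively for $l=2,\dots,s$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\Ss$ be the set of steady states with isotropy $H$, critical subspace isomorphic to $N$ and reduced jet in $Z$, whose linearization is not exceptional on some separating tube. By Lemma \ref{lem:loc} and Proposition \ref{prop:exc}, it suffices to show that the nonlinearities occurring in $\Ss$ form a meagre set.

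Fix a point of $\Ss$ and identify its critical subspace with $N$. At nearby points the critical subspace is contained in the continuation $N'$. At nearby points of $\Ss$ it equals $N'$, since the dimensions agree. As $Z$ is invariant under changes of coordinates, $\Psi=j^sr$ maps these points into $Z$. Proposition \ref{prop:onto}(ii) supplies the second hypothesis of Lemma \ref{lem:sard}, and the theorem follows.
\end{proof}

We draw two consequences for one-parameter families, using Lyapunov--Schmidt reduction and the following known results.

First, let $N\neq0$ be a finite-dimensional real representation of a monoid. It is \emph{absolutely indecomposable} if its endomorphism algebra is the direct sum of $\RR\,\mathrm{id}$ and an ideal of nilpotent elements. For a finite group this means absolutely irreducible. Unless $N$ is absolutely indecomposable, its nilpotent endomorphisms have codimension at least two \cite[Section 2.2]{Sch}.

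Second, let $N$ be a nontrivial absolutely irreducible representation of a finite group. Field's determinacy theorem \cite{F89}, \cite[Chapter 7]{F07} provides an integer $s$ and an open dense semialgebraic set $\mathcal R$ of equivariant $s$-jets without linear part, with the following property. Every smooth equivariant family $r$ with $\partial_\mu\partial_zr(0)\neq0$ and $j^sr(\cdot,0)\in\mathcal R$ is \emph{stable}. This means that its nontrivial zeros near the origin form finitely many hyperbolic $C^1$ branches, whose pattern is unchanged by small perturbations.

\begin{cor}\label{cor:one}
Let $k=1$ and consider class {\rm(R)} or {\rm(A)}. For generic $f$, the generalized kernel at every degenerate steady state is an absolutely irreducible representation of its isotropy group. If this representation is trivial, the bifurcation is a saddle-node. Otherwise the reduced equation is stable in the sense of Field, and in particular only finitely many branches bifurcate.
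\end{cor}
\begin{proof}
There are countably many pairs $(H,N)$ up to isomorphism. If $N$ is not absolutely irreducible, let $Z$ consist of the jets with nilpotent $\partial_zr(0)$.

If $N$ is absolutely irreducible, then $\partial_zr(0)=0$ is one condition. For trivial $N$ we add the condition $\partial_\mu r(0)\,\partial_z^2r(0)=0$. For nontrivial $N$ we add that $\partial_\mu\partial_zr(0)=0$ or $j^sr(\cdot,0)\notin\mathcal R$. Since rescaling $z$ preserves stability, we may first enlarge $\mathcal R$ to be invariant under rescaling. In each case $Z$ is invariant and has codimension at least two, so the Main Theorem applies.
\end{proof}

\begin{cor}\label{cor:real}
Let $k=1$ and let $N$ be an absolutely irreducible representation of $G$. In each of the three classes, every jet in $\JJ^s_G(N)$ with $\partial_zr(0)=0$ is the reduced jet of some $f\in\FF$ at a $G$-invariant steady state with generalized kernel isomorphic to $N$.
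\end{cor}
\begin{proof}
We work in setting (II), first in class (S). A reducible representation has at least two independent symmetric endomorphisms. Hence Propositions \ref{prop:exc} and \ref{prop:onto}(i), together with Lemma \ref{lem:sard} for $\Psi=D$ and $Z=\{0\}$, show that generically all nonzero kernels are irreducible.

The $N$-isotypic component of $L^2(M)$ is nonzero, because $L^2(T)$ contains the regular representation. For any family close to $\dd_{11}\Delta+\lambda$, the largest eigenvalue on this component changes sign. So there is an invariant potential $C$ with $\ker(\dd_{11}\Delta+C)\cong N$.

In the given class, consider the family
\[
\operatorname{diag}(\dd_{11}\Delta+C,\ \dd_{22}\Delta-1,\ \dots,\ \dd_{mm}\Delta-1)+\lambda .
\]
For all nearby families the operator $D$ on $N$ is a real scalar that changes sign near $\lambda=0$. By Proposition \ref{prop:exc} we obtain a non-exceptional operator with generalized kernel isomorphic to $N$. Now apply Proposition \ref{prop:onto}(iii).
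\end{proof}

Finally we turn to monoids. A homogeneous network whose cells carry diffusing quantities leads to equations of the following kind, with $\Sigma$ the monoid of hidden symmetries of \cite{RS}.

\begin{theorem}\label{thm:monoid}
Let $G$ be a compact Lie group of isometries satisfying \eqref{eq:free}, and let $\Sigma$ and $\dd$ be as in Section \ref{sec:pre}. Let $\FF_0$ consist of all smooth $G\times\Sigma$-equivariant $f(x,u,\nabla u,\lambda)$ with $f(x,0,0,\lambda)=0$. For generic $f\in\FF_0$ the linearizations $L_\lambda$ at $u=0$ have the following properties.
\begin{enumerate}
\item[(i)] For every $\lambda$ and every spectral subspace $N$ of $L_\lambda$, the map $W\mapsto\pi W\iota$ is onto $\End_{G\times\Sigma}(N)$.
\item[(ii)] If $k=1$, every nonzero generalized kernel is an absolutely indecomposable representation of $G\times\Sigma$, and its eigenvalue crosses zero with nonzero speed.
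\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:exc} we may assume that no $L_\lambda$ is exceptional on $T$.

(i) Suppose that a functional $\Theta\mapsto\tr(A\Theta)$ on $\End_{G\times\Sigma}(N)$ annihilates all $\pi W\iota$. After averaging, $A\in\End(N)$ commutes with $G$. For $C\in\Aa$ the function $\tr(A\Us CU)$ is then invariant. Testing with $W=\chi\,\dd\,C$ shows that it is a relation.

By Lemma \ref{lem:sep}(ii), for each $x\in T$ the function
\[
y\mapsto\tr\big(A\,\Us(y)\,C\,U(x)\big)
\]
is annihilated at $x$ by all powers of all directions. It therefore vanishes to infinite order at $x$. Applying Lemma \ref{lem:uc} first in $y$ and then in $x$, we find that this trace is zero for all $x,y\in M$ and all $C\in\Aa$.

For $\Theta\in\End_{G\times\Sigma}(N)$ we have
\[
\Theta=\pi\iota\,\Theta\,\pi\iota=\iint\Us(y)\,\big[\dd^{-1}U(y)\,\Theta\,\Us(x)\,\dd^{-1}\big]\,U(x)\,dx\,dy .
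\]
The bracket is a composition of $\Sigma$-equivariant maps, so it lies in $\Aa$. Hence $\tr(A\Theta)=0$, and the functional is zero.

(ii) Fix the dimension of the generalized kernel. Where the kernel is not absolutely indecomposable, apply Lemma \ref{lem:sard} with $\Psi=D$ and with $Z$ the set of nilpotent endomorphisms. Its hypotheses hold by (i) and the codimension estimate of \cite{Sch} quoted above.

On an absolutely indecomposable kernel, $D$ has the single eigenvalue $\tr D/\dim N$. Near a bifurcation value $\lambda_0$, take $\Psi=(\tr D,\partial_\lambda\tr D)$ and $Z=\{0\}$. The variations $\delta f=(a+b(\lambda-\lambda_0))\,\xi$ show that the derivative of $\Psi$ is onto. So Lemma \ref{lem:sard} excludes zero speed.
\end{proof}

\begin{rem}
The hypothesis on trivial isotropy cannot be dropped. Let $G=SO(3)\times SO(3)$ act on the product $S^2\times S^2\times\mathbb T^4$ of two unit spheres and a flat torus, and take $V=\RR$, $\dd=1$. Every invariant vector field is tangent to the torus, so every $L$ commutes with the exchange of the spheres. For all families near $\Delta+\lambda$, the first spherical harmonics of both factors therefore enter the kernel together.
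\end{rem}

\section{An example}\label{sec:ex}

Let $G\subset O(3)$ be the group of order $24$ generated by the sign changes and the cyclic permutations of the coordinates. Let $M\subset\RR^3$ be any smooth bounded $G$-invariant domain, and let $k=1$. We consider bifurcations from $G$-invariant steady states whose kernel is the standard representation $N=\RR^3$.

By equivariance the reduced equation has the form
\[
r_1=z_1(\sigma\mu+az_1^2+bz_2^2+cz_3^2)+\text{higher order terms},
\]
where $r_2$ and $r_3$ are obtained by cyclic permutation. The Main Theorem shows that, for generic $f$ in any of the three classes, every such bifurcation satisfies
\[
\sigma\,a\,(a-b)(a-c)(a^2-bc)(a+b+c)\ne0 .
\]
Under this condition the cubic part has no nonzero root. For $\mu\ne0$ all zeros of the displayed truncation are nondegenerate. The usual rescaling $z=\varepsilon\zeta$, $\mu=\pm\varepsilon^2$ shows that they account for all nearby steady states.

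Counting both signs of $\mu$, there are six branches along the axes and eight along the diagonals. A zero in the plane $z_3=0$ with $z_1z_2\neq0$ requires
\[
(a-c)z_1^2=(a-b)z_2^2 .
\]
So twelve further branches exist exactly when $(a-b)(a-c)>0$. A generic system therefore has either $14$ or $26$ symmetry breaking branches at each such point.

For scalar reaction--diffusion equations the gradient structure forces $b=c$, and the number is generically $26$. For two-component systems with any fixed positive diffusion constants, Corollary \ref{cor:real} realizes all values of $(\sigma,a,b,c)$. The bifurcation point persists under perturbation because $\sigma\neq0$, and the coefficients vary continuously. Hence both numbers occur on nonempty open sets of reaction terms, on every such domain.

The dependence of $f$ on $x$ is needed here. If $M$ is a ball and $f=f(u,\lambda)$, then at a radial steady state the rotational symmetry forces $a=b=c$.

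\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:sard}]
The set $\Ss$ is separable and metrizable in the $C^\infty$ topology. So it suffices to treat a neighborhood of one point.

In setting (I), let $\mathcal Y$ be the product of $\RR^k$ with the space of $H$-invariant functions of Sobolev order $l+2$ that satisfy the boundary condition, with $l$ large. Let $\mathcal Y'$ be the space of $H$-invariant functions of Sobolev order $l$. The derivative of $F$ with respect to $y=(u,\lambda)\in\mathcal Y$ is Fredholm of index $k$.

The full derivative of $F$ is onto $\mathcal Y'$. Indeed, by Lemma \ref{lem:loc} its range contains all invariant smooth functions supported in a separating tube. By Aronszajn's theorem no nonzero invariant element of $\ker L^*$ is orthogonal to all of them. In setting (II) take $\mathcal Y=\RR^k$, $\mathcal Y'=0$ and $F=0$, and read $\FF_0$ for $\FF$.

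Let $\Psi$ take values in $\RR^a$. By hypothesis (ii) the derivative of $(F,\Psi)$ is onto. It remains onto on $\mathcal E\times\mathcal Y$ for a suitable finite-dimensional subspace $\mathcal E\subset\FF$. Its kernel $K$ on $\mathcal E\times\mathcal Y$ has dimension $\dim\mathcal E+k-a$. Choose a closed complement $\FF'$ of $\mathcal E$.

By the inverse function theorem with parameter $f'\in\FF'$, the values of $F$, of $\Psi$ and of a linear projection onto $K$ are local coordinates on $\mathcal E\times\mathcal Y$. Hence the nonlinearities of all nearby points of $\Ss$ have the form
\[
f'+e(f',\zeta,\kappa),\qquad \zeta\in Z,\quad\kappa\in K,
\]
where $e$ takes values in $\mathcal E$, is continuous, and is $C^1$ in $(\zeta,\kappa)$.

Restrict $f'$ to a small closed neighborhood, $\kappa$ to a small closed ball, and $\zeta$ to a compact subset of $Z$ near the base value. The resulting set of nonlinearities is closed. It meets each translate of $\mathcal E$ in a null set, because $\dim Z+\dim K<\dim\mathcal E$. So it is nowhere dense. A semialgebraic set is a countable union of compact sets, and the lemma follows.
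\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:wkb}]
For a smooth function $a$ with compact support in $T$ and values in $\Hom(N,V)\otimes\mathbb C$, we have
\[
e^{-i\tau\varphi}L(e^{i\tau\varphi}a)-aD=-\tau^2|\nabla\varphi|^2\dd\,a+i\tau\,\mathcal Ta+La-aD,
\]
where $\mathcal T=2\dd\,\nabla\varphi\cdot\nabla+\dd\,\Delta\varphi+B\cdot\nabla\varphi$. If $a=EU$ for a differential operator $E$, then $La-aD=[L,E]U$, because $UD=LU$. Define $E_{-1}=0$, $E_0=W$ and
\begin{equation}\label{eq:rec}
E_j=|\nabla\varphi|^{-2}\,\dd^{-1}\big(i\,\mathcal TE_{j-1}+[L,E_{j-2}]\big),\qquad j\ge1 .
\end{equation}
Then $U_J=e^{i\tau\varphi}\sum_{j\le J}\tau^{-j}E_jU$ has compact support in $T$. For every $l$ it satisfies
\[
LU_J-U_JD=-W_\tau U+O(\tau^{1-J+l})\quad\text{in }C^l .
\]
Since $d\varphi\ne0$, integration by parts shows that $\pi U_J$ and $\delta D=\pi W_\tau\iota$ decay faster than any power of $\tau$. By \eqref{eq:var}, the difference $\Xi=\delta U(W_\tau)-U_J$ therefore satisfies
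\[
L\Xi-\Xi D=O(\tau^{1-J+l})\ \text{ in }C^l,\qquad \pi\Xi=O(\tau^{-\infty}).
\]
The spectra of $D$ and of $L|_{\ker P}$ are disjoint. So $\Xi\mapsto L\Xi-\Xi D$ has a bounded inverse on $\Hom(N,\ker P)$, and $\Xi=O(\tau^{1-J})$ in $L^2$. Interior elliptic estimates bound $\Xi$ by $O(\tau^{1-J+l})$ in the Sobolev norm of order $l+2$ near $\overline T$. As $J$ is arbitrary, this proves the expansion of $\delta U$.

Suppose $W=\chi C$ with $[C,\dd]=0$. We show by induction that $E_j$ has order at most $j$, with principal part $\chi C(2i\nu)^j$. If the principal part of $E_{j-2}$ commutes with $\dd$, then $[L,E_{j-2}]$ has order at most $j-1$. By \eqref{eq:rec}, the principal part of $E_j$ is then that of $2i\nu E_{j-1}$, as claimed.

The same proof applies to the adjoint operator and the kernel $\Us\dd^{-1}$ of $\pi$, using the last equation of \eqref{eq:var}. As $W$ commutes with multiplication by $e^{i\tau\varphi}$, transposition introduces no further powers of $\tau$. For $W=\chi C$ the leading term is $E_0^\sharp\Us=\chi\,\Us C$. For $W=\chi w$ it is
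\[
E_0^\sharp\Us=-|\nabla\varphi|^{-2}\operatorname{div}\big(\chi|\nabla\varphi|^2\,\Us w\big),
\]
which gives (ii) with $c=|\nabla\varphi|^{-2}\operatorname{div}(|\nabla\varphi|^2w)$.
\end{proof}

\end{document}
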